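\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\Vr}{\mathcal{V}_r}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Er}{\mathcal{E}_r}
\newcommand{\Hyp}{\mathsf{F}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[The Optimal Rate of Reduced Basis Methods]{The Optimal Rate of Reduced
Basis Methods for Fractional Diffusion Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fractional Laplace, reduced basis method, rational Krylov method,
Zolotar\"ev problem, condenser capacity}
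\subjclass[2020]{Primary 65N15, 41A20; Secondary 41A28, 65F60, 31A15}

\begin{abstract}
We determine how fast the solutions $u(s)=L^{-s}f$ of a discrete fractional
diffusion problem can be approximated, for all $s\in(0,1)$ at once, from $r$
shifted solves whose shifts depend only on the spectral interval of $L$. The
optimal error is $e^{-(\rho+o(1))r}$. For every condition number $\kappa$ we
express $\rho$ by hypergeometric functions, and
$\rho=2\pi^2/(\ln(\pi^4\kappa)+\mathcal O(\kappa^{-1/2}))$. The rate is attained
with real shifts by both reduced basis algorithms of Danczul and Sch\"oberl, and
complex shifts cannot improve it. For large $\kappa$, the exponent is
asymptotically four times the one of the Zolotar\"ev snapshots and twice the one
of the optimal poles for Stieltjes functions.

We also give snapshots in closed form for which the underlying rational
approximation error is at most $27\exp(-2\pi^2r/(\ln\kappa+4\pi))$ for all $r$,
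$s$, and $\kappa$.
\end{abstract}
\maketitle

\section{Introduction}
Fractional powers of elliptic operators are a common model for anomalous
diffusion. The standard example is
\[
(-\Delta)^su=f\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\]
with $s\in(0,1)$ and the power understood spectrally. A finite element method
turns it into the evaluation of $u(s)=L^{-s}f$, where $L$ is positive definite
with spectrum in $\Sigma=[a,b]$ and $\kappa=b/a$ is large. When the order is fitted
to data, $u(s)$ is needed for many values of $s$. One then wants to solve $r$
shifted problems once and to recover the whole family from them. We ask for the
best exponent $C$ in an error bound $e^{-Cr}$ for this task.

Bonito and Pasciak \cite{BP} apply a sinc quadrature to an integral representation
of $L^{-s}$. A greedy reduced basis for the integrand is added in \cite{BGZ}, with
exponential convergence for $s$ in compact subsets of $(0,1)$. The second contour
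method of Hale, Higham, and Trefethen \cite{HHT} converges like
$\exp(-2\pi^2N/(\ln\kappa+6))$ in the number $N$ of complex solves, which
represent $2N$ poles. Shared poles are selected adaptively in \cite{LL}, with a
subexponential estimate. For the matrix exponential, shared real poles are studied
in \cite{GS}.

Our starting point is the work of Danczul and Sch\"oberl \cite{DS1,DS2}, who take
Zolotar\"ev points as snapshots of a dual and an extrapolation-based algorithm.
The main theorem of \cite{DS2} bounds the error of the former with the exponent
$C^*\approx\pi^2/(2\ln(4\kappa))$. In \cite{DH} both algorithms are related to
rational Krylov methods, and \cite{DHS} obtains the exponent $C^*$ uniformly in
$s$.

The best exponent we know of for $r$ poles that are independent of $s$ is due to
Beckermann and Reichel \cite{BR}; see also Massei and Robol \cite{MR}. It is the
modulus $\rho_0\approx\pi^2/\ln(16\kappa)$ of the condenser
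$(\Sigma,[-\infty,0])$, and it holds for all Cauchy--Stieltjes functions. If the
poles may depend on $s$, the exponent rises to $2\rho_0$; see \cite{BBL} and the
references therein.

We show that very little of this factor two has to be paid for independence of
$s$. The optimal exponent is the modulus $\rho$ of a condenser on the Riemann
surface of the logarithm. It exceeds $\rho_0$ for every $\kappa>1$, and
\[
\rho=\frac{2\pi^2}{\ln(\pi^4\kappa)+\mathcal O(\kappa^{-1/2})}.
\]
The analyses in \cite{BR,MR,DHS} approximate each resolvent $(z+t)^{-1}$, $t\ge0$,
separately. We use instead that continuation around the origin multiplies $z^{-s}$
by a number of modulus one. Summing a rational function of $\ln z$ over all sheets
then produces approximants of all powers with one denominator. A Fourier integral
in $s$ reverses this construction and gives the matching lower bound.

We also give closed-form snapshots with the exponent $2\pi^2/(\ln\kappa+4\pi)$ and
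an absolute constant. They come from a sinc quadrature whose two tails are
compressed. For one fixed power on $[0,1]$, compression of the far poles of a
trapezoidal rule is due to Herremans, Huybrechs, and Trefethen \cite{HeHT}; see
also \cite{XXYZ}.

Section \ref{SecPre} introduces the discrete problem and the condenser. In Section
\ref{SecRBM} we recall the two algorithms and bound their errors by a scalar
quantity. The main theorem is stated and proved in Section \ref{SecAna}, and
Section \ref{SecNum} compares the exponents. The Appendix contains the proofs that
concern the condenser alone.

\section{Notation and Preliminaries}\label{SecPre}
We write $\Pol_r$ for the polynomials of degree at most $r$, $\Ch$ for the Riemann
sphere, and $\|\cdot\|_\Sigma$ for the maximum norm on $\Sigma$. For potential
theory we refer to \cite{Ra,ST}. The maximum principle is used in its extended
form \cite[Theorem 3.6.9]{Ra}: on a plane domain with non-polar boundary, a
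subharmonic function that is bounded above and has nonpositive upper limits at all
finite boundary points is nonpositive.

\subsection{Finite element approximation}
Let $V_h$ be a finite-dimensional space with scalar products
$\langle\cdot,\cdot\rangle_0$ and $\langle\cdot,\cdot\rangle_1$, for instance those
of $L_2(\Omega)$ and $H^1_0(\Omega)$. Define $L$ by
$\langle Lv,w\rangle_0=\langle v,w\rangle_1$ and put
$\|v\|_\sigma:=\|L^{\sigma/2}v\|_0$ for $\sigma\in\R$. We assume that the spectrum
of $L$ lies in $\Sigma=[a,b]$ with $0<a<b$, and set
\[
\kappa:=\frac ba,\qquad \ell:=\frac12\ln\kappa,\qquad
\mu:=\Big(\frac{\sqrt\kappa-1}{\sqrt\kappa+1}\Big)^2=\tanh^2\frac\ell2 .
\]
Given $f\in V_h$, the family to be approximated is $u(s):=L^{-s}f$, $s\in(0,1)$.

\subsection{The logarithmic condenser}
In the variable $x=\ln(z/\sqrt{ab})$, the interval $\Sigma$ has one copy on each
sheet of the logarithm. Put
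\[
E:=[-\ell,\ell],\qquad E_k:=E+2\pi ik,\qquad
F:=\{\infty\}\cup\bigcup_{k\neq0}E_k .
\]
The sets $E$ and $F$ are disjoint and compact in $\Ch$. Let $\omega$ be the
harmonic measure of $E$ in $G:=\Ch\setminus(E\cup F)$. It is bounded and continuous
on $\C$, equals $1$ on $E$ and $0$ on the other slits, and satisfies
$\omega(\bar x)=\omega(x)$.

\begin{Lemma}\label{Lm:omega}
The function $\omega$ has the following properties.
\begin{enumerate}
\item[(i)] $\sum_{k\in\Z}\omega(x+2\pi ik)=1$, locally uniformly in $\C$.
\item[(ii)] $\omega(x)\to0$ as $x\to\infty$.
\item[(iii)] Let $k\ge1$ and $x\in\C\setminus F$. Then
$\omega(x-2\pi ik)<\omega(x)$ if $\Im x<\pi k$, and $\omega(x+2\pi ik)<\omega(x)$
if $\Im x>-\pi k$.
\end{enumerate}
\end{Lemma}
\begin{proof}
See Appendix.
\end{proof}

Thus $\omega$ is continuous on $\Ch$, superharmonic off $F$, and subharmonic off
$E$. Its Laplacian is a signed measure of total mass zero on the sphere, so that
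\[
-\Delta\omega=\frac{2\pi}{\rho}\,(\nu_E-\nu_F)
\]
with probability measures $\nu_E$ on $E$ and $\nu_F$ on $F$. This defines the
\emph{modulus} $\rho=\rho(\kappa)>0$ of the condenser $(E,F)$. Put $U:=\rho\omega$.
Let $\chi$ be the chordal distance and $g_D$ the Green function of
$D:=\Ch\setminus F$. Weyl's lemma and the Riesz decomposition give, with a constant
$c$,
\begin{align}
U(x)&=c+\int\ln\frac1{\chi(x,\xi)}\,d(\nu_E-\nu_F)(\xi),&&x\in\Ch,\label{eq:pot}\\
U(\xi)&=\int g_D(x,\xi)\,d\nu_E(x),&&\xi\in D.\label{eq:green}
\end{align}
The modulus $\rho_0$ of \cite{BR} is defined in the same way from the harmonic
measure of $E$ in the strip $|\Im x|<\pi$. The constant $C^*$ of \cite{DS2} belongs
to the strip $|\Im x|<\pi/2$, whence $C^*\le\rho_0$.

\begin{Th}\label{Th:modulus}
Let $\Hyp_\theta(y):={}_2F_1(\theta,1-\theta;1;y)$. For every $\kappa>1$ we have
$\rho>\rho_0$ and
\begin{equation}\label{eq:rho}
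\frac1\rho=\frac2\pi\int_0^1\sin(\pi\theta)\,
\frac{\Hyp_\theta(\mu)}{\Hyp_\theta(1-\mu)}\,d\theta .
\end{equation}
Moreover, with $\Lambda:=\ln(\pi^4\kappa)+4\ln(1+\kappa^{-1/2})$,
\begin{equation}\label{eq:rhobounds}
\Lambda-30\kappa^{-1/2}\le\frac{2\pi^2}{\rho}\le\Lambda .
\end{equation}
\end{Th}
\begin{proof}
See Appendix.
\end{proof}

\section{Reduced Basis Approximation}\label{SecRBM}
The following are the two algorithms of \cite{DS2}, written with operators instead
of matrices.

\begin{Def}
For snapshots $0=t_0<t_1<\dots<t_r$ let
\[
\Vr:=\operatorname{span}\{(I+t_j^2L)^{-1}f: j=0,\dots,r\},\qquad
q(z):=\prod_{j=1}^r(1+t_j^2z).
\]
Let $\Pi$ be the $\langle\cdot,\cdot\rangle_0$-orthogonal projection onto $\Vr$,
and put $L_r:=\Pi L|_{\Vr}$ and $L_{*,r}:=(\Pi L^{-1}|_{\Vr})^{-1}$. The
\emph{extrapolation-based} and the \emph{dual} approximation of $u(s)$ are
\[
u_r(s):=L_r^{-s}f,\qquad u_r^*(s):=L^{-1}L_{*,r}^{1-s}f .
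\]
\end{Def}

Both reduced operators are self-adjoint with spectrum in $\Sigma$. By partial
fractions, $\Vr=\{p(L)q(L)^{-1}f:p\in\Pol_r\}$. We measure the quality of a
denominator $q\in\Pol_r$ without zeros in $\Sigma$ by
\[
\Er(q):=\sup_{0<s<1}\ \min_{p\in\Pol_{r-1}}
\Big\|1-z^s\,\frac{p(z)}{q(z)}\Big\|_\Sigma .
\]
The next theorem follows from the usual quasi-optimality argument for rational
Krylov methods; cf.\ \cite{BR,DH}. We include the proof because the dual algorithm
is estimated here in the energy norm.

\begin{Th}\label{Th:transfer}
Let $\varepsilon:=\Er(q)$. For all $f\in V_h$ and $s\in(0,1)$,
\begin{align}
\|u(s)-u_r(s)\|_0&\le2\varepsilon\,a^{-s}\|f\|_0,\label{eq:err1}\\
\|u(s)-u_r^*(s)\|_1&\le2\varepsilon
\begin{cases}
a^{1/2-s}\|f\|_0,& s\ge\frac12,\\
\|f\|_{1-2s},& s<\frac12,
\end{cases}\label{eq:err2}\\
\big|\langle L_{*,r}^{-s}f,f\rangle_0-\|f\|_{-s}^2\big|
&\le2\varepsilon\,a^{-s}\|f\|_0^2.\label{eq:err3}
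\end{align}
\end{Th}
\begin{proof}
Put $w:=q(L)^{-1}f$ and let $T\in\{L_r,L_{*,r}\}$. Since $L^jw\in\Vr$ for
$0\le j\le r$, we have $TL^jw=L^{j+1}w$ for $0\le j<r$. Hence $p(T)w=p(L)w$ for
$p\in\Pol_r$. In particular $f=q(T)w$, and therefore
\begin{equation}\label{eq:exact}
(p/q)(T)f=(p/q)(L)f,\qquad p\in\Pol_r .
\end{equation}
Choose a real $p\in\Pol_{r-1}$ such that $e(z):=1-z^sp(z)/q(z)$ satisfies
$\|e\|_\Sigma\le\varepsilon$. By \eqref{eq:exact},
\[
L^{-s}f-T^{-s}f=e(L)L^{-s}f-e(T)T^{-s}f,
\]
which gives \eqref{eq:err1} and \eqref{eq:err3}. Applying \eqref{eq:exact} to
$zp(z)$ yields
\[
L\big(u(s)-u_r^*(s)\big)=e(L)L^{1-s}f-e(L_{*,r})L_{*,r}^{1-s}f .
\]
For $v\in\Vr$ we have $\|v\|_{-1}=\|L_{*,r}^{-1/2}v\|_0$. Consequently
\[
\|u(s)-u_r^*(s)\|_1\le
\varepsilon\big(\|L^{1/2-s}f\|_0+\|L_{*,r}^{1/2-s}f\|_0\big).
\]
This settles the case $s\ge\frac12$. For $s<\frac12$ the function
$\varphi(t)=t^{2s-1}$ is operator convex on $(0,\infty)$. Davis' inequality
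\cite{Da} gives $\varphi(\Pi L^{-1}|_{\Vr})\le\Pi\varphi(L^{-1})|_{\Vr}$, and so
$\|L_{*,r}^{1/2-s}f\|_0\le\|f\|_{1-2s}$.
\end{proof}

\section{Analysis}\label{SecAna}
We begin with the closed-form snapshots. Let $\delta_0:=3-2\sqrt2$ and
$\delta_0':=(1-\delta_0^2)^{1/2}$. The Zolotar\"ev points on $[\delta_0,1]$ are
\[
\mathcal Z_j:=\operatorname{dn}\Big(\frac{2j-1}{2n}\,\mathcal K(\delta_0'),
\delta_0'\Big),\qquad j=1,\dots,n,
\]
where $\mathcal K$ is the complete elliptic integral of the first kind. They
satisfy
\begin{equation}\label{eq:zolo}
\max_{\delta_0\le y\le1}\prod_{j=1}^n
\Big|\frac{y-\mathcal Z_j}{y+\mathcal Z_j}\Big|\le2e^{-\pi n/2}.
\end{equation}
This is Zolotar\"ev's bound $2e^{-C^*n}$, see \cite{BT,DHS}, for the condition
number $1/\delta_0$. In that case $\mu=\delta_0$ and
$C^*=\pi\mathcal K(\delta_0')/(4\mathcal K(\delta_0))=\pi/2$.

\begin{Def}\label{Def:snap}
For $r\ge1$ put
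\[
\gamma:=\frac{2\pi^2}{\ln\kappa+4\pi},\qquad
n:=\Big\lfloor\frac{\gamma r}\pi+\frac12\Big\rfloor,\qquad m:=r-2n,\qquad
d:=\frac{\ln\kappa}{m+1},
\]
and $y_j:=\big(\sqrt2-1+(\sqrt2+1)\mathcal Z_j\big)/(1-\mathcal Z_j)>1$. The
\emph{geometric snapshots} $t_1,\dots,t_r$ are defined by
\[
\{t_1^{-2},\dots,t_r^{-2}\}=
\{a/y_j\}_{j=1}^n\cup\{ae^{jd}\}_{j=1}^m\cup\{by_j\}_{j=1}^n .
\]
\end{Def}
Since $2\gamma/\pi<1$, we have $m\ge0$. The $r$ listed numbers are distinct. We can
now state the main result.

\begin{Th}[Optimal exponential convergence]\label{Th:main}
Let $\kappa>1$ and let $\rho$ be given by \eqref{eq:rho}.
\begin{enumerate}
\item[(a)] For each $r$ there are snapshots $0<t_1<\dots<t_r$, depending only on
$r$ and $\Sigma$, such that \eqref{eq:err1}--\eqref{eq:err3} hold for all $L$, $f$,
and $s\in(0,1)$ with
\[
\varepsilon\le e^{-(\rho-o(1))r},\qquad r\to\infty .
\]
\item[(b)] For the geometric snapshots and every $r\ge1$, the same estimates hold
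with
\[
\varepsilon\le27\exp\Big(-\frac{2\pi^2r}{\ln\kappa+4\pi}\Big).
\]
\item[(c)] Let $q\in\Pol_r$ be any complex polynomial without zeros in $\Sigma$.
Then there are $s\in(0,1)$, a diagonal matrix $L$ with spectrum in $\Sigma$, and a
real vector $f\ne0$ such that, in the Euclidean norm,
\[
\min_{p\in\Pol_r}\|u(s)-p(L)q(L)^{-1}f\|_0\ge\tfrac13e^{-\rho(r+1)}\|u(s)\|_0 .
\]
\end{enumerate}
\end{Th}

Part (c) applies to every approximation taken from $\Vr$, in particular to
$u_r(s)$. With $zq(z)$ and $r+1$ in place of $q$ and $r$, it applies to
$u_r^*(s)\in L^{-1}\Vr$. Hence $\rho$ is the optimal exponent for both algorithms.

The quantity $\Er$ is invariant under a scaling of $z$. In the proofs of (a) and
(c) we therefore assume $ab=1$ and write $z=e^x$, so that $z\in\Sigma$ corresponds
to $x\in E$.

\subsection{Approximation by periodization}
The first lemma converts a Zolotar\"ev-type problem for $(E,F)$ into approximants
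with a common denominator.

\begin{Lemma}\label{Lm:period}
Let $\Phi$ be a real rational function with $n$ poles $x_1,\dots,x_n$, counted with
multiplicity and all in $E$. Assume that $\Phi$ has no zeros in $E$, that
$\Phi(x)=\mathcal O(x^{-2})$ at infinity, and that for some $\beta<1$
\[
\sum_{k\ne0}|\Phi(x+2\pi ik)|\le\beta|\Phi(x)|,\qquad x\in E.
\]
Then for every $s\in[0,1)$ there is a real $p_s\in\Pol_{n-1}$ with
\begin{equation}\label{eq:Ns}
N_s(x):=\sum_{k\in\Z}\Phi(x+2\pi ik)\,e^{-s(x+2\pi ik)}
=\frac{p_s(z)}{\prod_{j=1}^n(z-e^{x_j})}.
\end{equation}
The polynomial $p_0$ has no zeros in $\Sigma$, and
$\|1-z^sp_s/p_0\|_\Sigma\le2\beta/(1-\beta)$.
\end{Lemma}
\begin{proof}
The series converges locally uniformly away from the poles and is
$2\pi i$-periodic. It thus defines a meromorphic function of $z\in\C\setminus\{0\}$
whose poles are the $e^{x_j}$, with the same multiplicities. It is real for $z>0$.
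Since $\sum_k|\Phi(x+2\pi ik)|\to0$ as $|\Re x|\to\infty$, we have
$N_s=o(|z|^{-s})$ as $z\to0$ and as $z\to\infty$. The singularity at $0$ is
therefore removable, and $N_s$ vanishes at $\infty$. This proves \eqref{eq:Ns}.

On $E$ we have $|N_0|\ge(1-\beta)|\Phi|$, so $p_0$ has no zeros in $\Sigma$.
Finally,
\[
|e^{sx}N_s(x)-N_0(x)|=\Big|\sum_{k\ne0}\Phi(x+2\pi ik)(e^{-2\pi iks}-1)\Big|
\le2\beta|\Phi(x)|.\qedhere
\]
\end{proof}

\begin{Rem}
The quotient $p_s/p_0$ is a barycentric interpolant of $z^{-s}$ whose weights do
not depend on $s$. For $\Phi(x)=x^{-n}$, quotients of this type are Schoenberg's
exponential Euler splines \cite{Sch}.
\end{Rem}

We obtain $\Phi$ by discretizing $\nu_E$ and $\nu_F$, as is customary for
Zolotar\"ev problems \cite{Go}. The additional difficulty is that the snapshots
have to be real.

\begin{Lemma}\label{Lm:real}
There are functions $\Phi_m$, $m\ge m_0$, that satisfy the hypotheses of Lemma
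\ref{Lm:period} with $n=2m+2$ and $\beta\le e^{-(\rho-o(1))n}$. They have the
following property: for each $R>\ell$ and all sufficiently large $m$, every zero of
$p_0$ in the annulus $e^{-R}\le|z|\le e^R$ is real and negative.
\end{Lemma}
\begin{proof}
Choose probability measures $\nu_{E,m}$ on $E$ and $\nu_{F,m}$ on
$F\setminus\{\infty\}$, each with $2m$ atoms of mass $1/(2m)$, that converge weakly
to $\nu_E$ and $\nu_F$. Since $\nu_F$ is symmetric under conjugation, we may take
the atoms of $\nu_{F,m}$ in conjugate pairs. Let $\Psi_m$ be the real rational
function with poles at the atoms of $\nu_{E,m}$ and zeros at those of $\nu_{F,m}$,
scaled so that
\[
U_m:=\frac1{2m}\ln|\Psi_m|
=c+\int\ln\frac1{\chi(\cdot,\xi)}\,d(\nu_{E,m}-\nu_{F,m})(\xi).
\]
The kernel is lower semicontinuous, and continuous off the diagonal. The principle
of descent, \eqref{eq:pot}, and the continuity of $U$ give
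\begin{equation}\label{eq:descent}
\begin{aligned}
U_m&\ge U-o(1)&&\text{uniformly on compact subsets of }\Ch\setminus F,\\
U_m&\le U+o(1)&&\text{uniformly on compact subsets of }\Ch\setminus E.
\end{aligned}
\end{equation}
Put $\Phi_m(x):=\Psi_m(x)/x^2$. As $U=\rho$ on $E$ and $U=0$ on $F$, we may take
$\beta=e^{-2m(\rho-o(1))}\ell^2\sum_{k\ne0}(2\pi k)^{-2}$.

It remains to show that the zeros of $N_0$ with $|\Re x|\le R$ and
$0\le\Im x\le\pi$ lie on the line $\Im x=\pi$. The other half of the period strip
then follows by conjugation. Write $N_0=N^++N^-$ with
\[
N^+(x):=\sum_{k\ge0}\Phi_m(x+2\pi ik),\qquad
N^-(x):=\overline{N^+(\bar x+2\pi i)} .
\]
Consider first the rectangle $Q$ given by $|\Re x|\le R+1$ and $|\Im x-\pi|\le1$.
By Lemma \ref{Lm:omega}(ii),(iii) and compactness, there is an $\eta>0$ with
$U(x+2\pi ik)\le U(x)-\eta$ for all $x\in Q$ and $k\ge1$. These translates stay
away from $E$, and $\sum_{k\ge1}|x+2\pi ik|^{-2}$ is bounded on $Q$. So
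\eqref{eq:descent} yields $N^+=\Phi_m\cdot(1+o(1))$ uniformly on $Q$. Consequently
\[
W_m:=\frac1{2m}\ln\Big|\frac{N^+}{N^-}\Big|\longrightarrow W,\qquad
W(x):=U(x)-U(x-2\pi i),
\]
uniformly on $Q$. For large $m$ these functions are harmonic, so their derivatives
converge in the interior of $Q$. They all vanish on $\Im x=\pi$, and $W>0$ below
this line by Lemma \ref{Lm:omega}(iii). By Hopf's lemma there is a $\sigma\in(0,1)$
such that $\partial W/\partial\Im x<0$ for $|\Re x|\le R$ and
$|\Im x-\pi|\le\sigma$. The same is true of $W_m$ for large $m$. In this thin
rectangle, $|N^+|=|N^-|$ therefore occurs only on the line $\Im x=\pi$.

On the remaining rectangle $|\Re x|\le R$, $0\le\Im x\le\pi-\sigma$, Lemma
\ref{Lm:omega} gives $U(x+2\pi ik)\le U(x)-\eta'$ for all $k\ne0$ and some
$\eta'>0$. As before, $N_0=\Phi_m\cdot(1+o(1))$ there, and $N_0$ has no zeros.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:main}(a)]
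We remove the zeros of $p_0$ outside the annulus at the cost of a small fraction of
additional poles. Fix $\eta>0$. Choose $R$ so large that
$\vartheta:=2e^{\ell-R}\le\frac12$ and $3\vartheta^\eta\le e^{-\rho}$. Let $m$ be
large, $n=2m+2$, and $M:=\lceil\eta n\rceil$. For each zero $\zeta$ of $p_0$ with
$0<|\zeta|<e^{-R}$ write $z-\zeta=z(1-\zeta/z)$. Lemma \ref{Lm:real} then gives a
factorization
\[
p_0(z)=q_1(z)\,g_1(z)\,g_2(1/z).
\]
Here $q_1\in\Pol_{n-1}$ has all its zeros in $(-\infty,0]$, while
$g_1,g_2\in\Pol_n$ are real, equal $1$ at the origin, and have no zeros in
$|z|\le e^R$.

For $|z|\le e^R/2$ we have $2^{-n}\le|g_i(z)|\le(3/2)^n$. Let $T_i$ be the Taylor
polynomial of $1/g_i$ of degree $M$ at the origin. By Cauchy's estimate,
\[
|1-g_i(z)T_i(z)|\le3^n\frac{\vartheta^{M+1}}{1-\vartheta}\le3^n\vartheta^M
\le e^{-\rho n},\qquad |z|\le e^\ell .
\]
It follows that
\[
\frac{p_s(z)\,T_1(z)\,z^MT_2(1/z)}{z^Mq_1(z)}
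=\frac{p_s(z)}{p_0(z)}\,(g_1T_1)(z)\,(g_2T_2)(1/z)
\]
approximates $z^{-s}$ on $\Sigma$ with relative error at most $e^{-(\rho-o(1))n}$,
uniformly in $s$. The numerator has degree at most $n+2M-1$. Hence
$\tilde q:=z^Mq_1$ satisfies $\Er(\tilde q)\le e^{-(\rho-o(1))n}$ whenever
$r\ge n+2M$.

The zeros of $\tilde q$ lie in $(-\infty,0]$ and $\deg\tilde q\le r$. So $\tilde q$
is a uniform limit on $\Sigma$ of constant multiples of polynomials
$q=\prod_{j=1}^r(1+t_j^2z)$ with distinct $t_j>0$. If
$\|1-\tilde q/q\|_\Sigma\le\eta'$, then
$\Er(q)\le\Er(\tilde q)+\eta'(1+\Er(\tilde q))$. Given $r$, take the largest even
$n$ with $n+2M\le r$. We obtain
\[
\limsup_{r\to\infty}\frac1r\ln\inf_{0<t_1<\dots<t_r}\Er(q)\le-\frac{\rho}{1+2\eta}.
\]
The left-hand side does not depend on $\eta$. Let $\eta\to0$ and apply Theorem
\ref{Th:transfer}.
\end{proof}

\subsection{The geometric snapshots}
\begin{proof}[Proof of Theorem \ref{Th:main}(b)]
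Put $w:=e^{-\gamma r}$. Since $\Er\le1$, we may assume $w\le1/27$, and then
$n\ge1$. Definition \ref{Def:snap} gives $m+1\ge r(1-2\gamma/\pi)$ and
$n>\gamma r/\pi-\frac12$. Hence
\[
2\pi^2/d\ge\gamma r,\qquad 4e^{-\pi n}\le4e^{\pi/2}w\le19.3\,w .
\]
With $\tau_j:=ae^{jd}$, consider the untruncated sinc quadrature of \cite{BP},
\[
S(z):=\frac{d\sin(\pi s)}{\pi}\sum_{j\in\Z}\frac{\tau_j^{1-s}}{z+\tau_j}.
\]
The function $y\mapsto\pi^{-1}\sin(\pi s)\,e^{(1-s)y}/(1+e^y)$ has the Fourier
transform $\sin(\pi s)/\sin(\pi(s+i\xi))$. This equals $1$ at $\xi=0$ and has
modulus at most $1/\sinh(\pi|\xi|)$. Poisson summation gives, for all $z>0$ and
$s\in(0,1)$,
\[
|1-z^sS(z)|\le2\sum_{k\ge1}\frac1{\sinh(2\pi^2k/d)}
\le\frac{4w}{(1-w)(1-w^2)}\le4.2\,w .
\]

The poles of the terms with $1\le j\le m$ are zeros of $q$. To treat the other
terms, define
\[
\psi(z):=\frac{z+\sqrt2-1}{\sqrt2+1-z},\qquad
B(z):=\prod_{j=1}^n\frac{\psi(z)-\mathcal Z_j}{\psi(z)+\mathcal Z_j}.
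\]
The map $\psi$ takes $[0,1]$ onto $[\delta_0,1]$ and $[-\infty,-1]$ onto
$[-1,-\delta_0]$. The poles of $B$ are the points $-y_j$. By \eqref{eq:zolo}, both
$|B|$ on $[0,1]$ and $1/|B|$ on $[-\infty,-1]$ are at most $2e^{-\pi n/2}$. Replace
$1/(z+\tau_j)$ in $S$ by
\[
\frac1{z+\tau_j}\Big(1-\frac{B(z/b)}{B(-\tau_j/b)}\Big)\ \text{ if }j>m,\qquad
\frac1{z+\tau_j}\Big(1-\frac{B(a/z)}{B(-a/\tau_j)}\Big)\ \text{ if }j\le0,
\]
where a quotient with infinite denominator is read as zero. These functions vanish
at $\infty$, and their poles are simple and lie among the $-by_i$ and $-a/y_i$.
They thus belong to $\Pol_{r-1}/q$. As $\tau_j\ge b$ in the first case and
$\tau_j\le a$ in the second, each replacement has relative error at most
$4e^{-\pi n}$ on $\Sigma$.

All terms of $S$ are positive. The modified series therefore converges uniformly on
$\Sigma$ to an element of $\Pol_{r-1}/q$, which differs from $S$ by at most
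$4e^{-\pi n}S$. Altogether,
\[
\Er(q)\le4.2\,w+19.3\,w\,(1+4.2\,w)\le27\,w,
\]
and Theorem \ref{Th:transfer} completes the proof.
\end{proof}

\subsection{The lower bound}
\begin{proof}[Proof of Theorem \ref{Th:main}(c)]
Let $\varepsilon_0:=\sup_{0<s<1}\min_{p\in\Pol_r}\|1-z^sp/q\|_\Sigma$. We claim
that
\begin{equation}\label{eq:lower}
\varepsilon_0\ge\big(1+2e^{\rho(r+1)}\big)^{-1}.
\end{equation}
We may assume $\varepsilon_0<1$ and fix $\varepsilon\in(\varepsilon_0,1)$. A fine
partition of $[0,1]$ provides a step function $s\mapsto p_s\in\Pol_r$ with
$\sup_s\|1-z^sp_s/q\|_\Sigma<\varepsilon$. This inequality persists under small
perturbations of $q$, so we may assume $\deg q=r$ and $q(0)\ne0$. Define the
meromorphic function
\[
\Theta(x):=\frac1{(1+e^{x-\ell})\,q(e^x)}\int_0^1e^{sx}p_s(e^x)\,ds .
\]
For $x\in E$ and $k\in\Z$,
\[
(1+e^{x-\ell})\,\Theta(x+2\pi ik)=\int_0^1e^{2\pi iks}\,\frac{z^sp_s(z)}{q(z)}\,ds .
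\]
The right-hand side differs from $\int_0^1e^{2\pi iks}\,ds$ by at most
$\varepsilon$. Hence
\begin{equation}\label{eq:Theta}
|\Theta|\ge\frac{1-\varepsilon}2\ \text{ on }E,\qquad
|\Theta|\le\varepsilon\ \text{ on }F\setminus\{\infty\}.
\end{equation}

Let $e^{\xi_0},\dots,e^{\xi_r}$ be the zeros of $(1+e^{-\ell}z)q(z)$, counted with
multiplicity. All points $\xi_j+2\pi ik$ have distance greater than some $\sigma>0$
from the slits. Put
\[
P(x):=\sum_{j=0}^r\sum_{k\in\Z}g_D(x,\xi_j+2\pi ik).
\]
By \eqref{eq:green} and Lemma \ref{Lm:omega}(i),
\begin{equation}\label{eq:P}
\int P\,d\nu_E=\sum_{j=0}^r\sum_{k\in\Z}U(\xi_j+2\pi ik)=(r+1)\rho .
\end{equation}
In particular $P\not\equiv\infty$, so $P$ is harmonic in $D$ apart from its
logarithmic poles. Hence $\ln|\Theta|-P$ extends to a subharmonic function in $D$.

This function is bounded above. Indeed, the integral in the definition of $\Theta$
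is bounded by a multiple of $\max(1,|z|)^{r+1}$, so that
\[
\ln|\Theta(x)|\le C+\sum_{j=0}^r
\ln^+\frac{\sigma}{\operatorname{dist}(x,\xi_j+2\pi i\Z)} .
\]
The sum is at most $P(x)$, because $g_D$ dominates the Green function of every disc
contained in $D$.

The maximum principle, \eqref{eq:Theta}, and $P\ge0$ now give
$\ln|\Theta|\le\ln\varepsilon+P$ in $D$. Integrating against $\nu_E$ and using
\eqref{eq:Theta} and \eqref{eq:P}, we find
\[
\ln\frac{1-\varepsilon}2\le\ln\varepsilon+(r+1)\rho .
\]
Letting $\varepsilon\to\varepsilon_0$ proves \eqref{eq:lower}.

The right-hand side of \eqref{eq:lower} exceeds $\frac13e^{-\rho(r+1)}$. So there
is an $s\in(0,1)$ for which the error $e=1-z^sp^*/q$ of a best approximation
satisfies $\|e\|_\Sigma\ge\frac13e^{-\rho(r+1)}$. By the characterization of best
uniform approximations \cite{RS}, there are finitely many points $z_i\in\Sigma$
with $|e(z_i)|=\|e\|_\Sigma$, and weights $w_i>0$ of sum one, such that
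\[
\sum_iw_i\,\overline{e(z_i)}\,z_i^s\,\frac{p(z_i)}{q(z_i)}=0
\qquad\text{for all }p\in\Pol_r .
\]
Take $L=\operatorname{diag}(z_i)$ and $f=(\sqrt{w_i}\,z_i^s)_i$. Then
$\|u(s)\|_0=1$. The residual $u(s)-p^*(L)q(L)^{-1}f=(\sqrt{w_i}\,e(z_i))_i$ has
norm $\|e\|_\Sigma$ and is orthogonal to all vectors $p(L)q(L)^{-1}f$. This proves
the claim.
\end{proof}

\begin{Rem}
The snapshots in (a) are not given in closed form, and we have not estimated how
the term $o(1)$ depends on $\kappa$. Part (b) has neither defect, at the price of
$4\pi$ instead of $4\ln\pi$ in the denominator of the exponent. Part (c) is a
worst-case statement about poles chosen from $\Sigma$ alone; particular spectra or
right-hand sides may allow faster convergence. We claim no optimality for the norm
estimate \eqref{eq:err3}, for which \cite{DS2} has the exponent $2C^*$.
\end{Rem}

\section{Numerical examples}\label{SecNum}
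We restrict ourselves to evaluating the exponents and report no finite element
experiments.

\begin{Ex}
In the table below, $C^*$ and $\rho_0$ are computed from the approximations given
in the Introduction, and $\rho$ from its lower bound $2\pi^2/\Lambda$ in
\eqref{eq:rhobounds}. The last column requires new poles for every $s$.
\begin{center}
\begin{tabular}{c|cc|cc|c}
$\kappa$ & $C^*$ \cite{DS2,DHS} & $\rho_0$ \cite{BR,MR} & $\gamma$, part (b)
& $\rho$, part (a) & $2\rho_0$ \cite{BBL}\\ \hline
$10^3$    & 0.59 & 1.02 & 1.01 & 1.70 & 2.04\\
$10^5$    & 0.38 & 0.69 & 0.82 & 1.23 & 1.38\\
$10^8$    & 0.25 & 0.47 & 0.64 & 0.86 & 0.93\\
$10^{12}$ & 0.17 & 0.32 & 0.49 & 0.61 & 0.65
\end{tabular}
\end{center}
The exponent $\gamma$ of the geometric snapshots exceeds the exponent
$\pi^2/\ln(16\kappa)$ of \cite{MR} exactly when $\kappa>e^{4\pi}/256\approx1120$.
Both $\gamma/\rho$ and $\rho/(2\rho_0)$ tend to one as $\kappa\to\infty$.
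\end{Ex}

\section{Appendix}
\begin{proof}[Proof of Lemma \ref{Lm:omega}]
(i) By the maximum principle, the partial sums are at most $1$. The full sum is
therefore harmonic in $G$, and it tends to $1$ at every point of every slit. Hence
it equals $1$. Dini's theorem gives locally uniform convergence.

(ii) In every vertical strip, the decay follows from (i). If $|\Re x|\ge\ell+d$,
Harnack's inequality gives $\omega(x+2\pi ik)\ge\omega(x)/3$ for $2\pi|k|\le d/2$.
So (i) implies $\omega(x)=\mathcal O(1/d)$.

(iii) The function $\omega(x)-\omega(x-2\pi ik)$ is bounded and harmonic on the
connected set $G\cap\{\Im x<\pi k\}$. It vanishes on the line $\Im x=\pi k$, where
$x-2\pi ik=\bar x$. It equals $1$ on $E$ and $0$ on the other slits of the
half-plane. Hence it is positive. The second inequality follows by conjugation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:modulus}]
Let $\omega^0$ be the harmonic measure of $E$ in the strip $|\Im x|<\pi$. In this
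strip, $\omega-\omega^0$ is positive off $E$ and zero on $E$. It is thus
subharmonic but not harmonic near $E$. Its Riesz mass on $E$, which is
$1/\rho_0-1/\rho$, is therefore positive.

To prove \eqref{eq:rho}, we decompose $\omega=\int_0^1\omega_\theta\,d\theta$ with
\[
\omega_\theta(x):=\sum_{k\in\Z}e^{2\pi ik\theta}\,\omega(x-2\pi ik).
\]
By Lemma \ref{Lm:omega}(i), $\omega_\theta$ is the bounded harmonic function on $G$
with boundary value $e^{2\pi ik\theta}$ on $E_k$. Put
$c(\theta):=\frac1{2\pi}(-\Delta\omega_\theta)(E)$. This flux can be computed on
any contour in $G$ that encloses only $E$, so $1/\rho=\int_0^1c(\theta)\,d\theta$.

We now construct $\omega_\theta$ for $0<\theta<1$. Let $\tau:=\tanh(\ell/4)$ and
\[
e^x=\frac{(w+\tau)(1+\tau w)}{(w-\tau)(1-\tau w)}
=\frac{1+\tau^2+\tau(w+w^{-1})}{1+\tau^2-\tau(w+w^{-1})}.
\]
Then $w\mapsto x$ maps the unit disc, slit along $[-\tau,\tau]$, conformally onto
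$\{|\Im x|<\pi\}\setminus E$. The unit circle corresponds to $E$, and the two sides
of the slit to the lines $\Im x=\pm\pi$. A positive circuit around $w=\tau$ changes
$x$ by $-2\pi i$. With principal branches, put
\[
\phi(w):=\Big(\frac{w+\tau}{w-\tau}\Big)^\theta
\Big(\frac{1-\tau w}{1+\tau w}\Big)^\theta\frac1{(w+\tau)(1-\tau w)},
\]
and define
\[
S_1:=\int_\tau^{1/\tau}\phi(\xi)\,d\xi,\qquad
Y(w):=1-\frac1{S_1}\int_w^{1/\bar w}\phi(\xi)\,d\xi,
\]
where the last integral is taken along the radial segment. The function $Y$ is
harmonic in the slit disc and equals $1$ on the unit circle. It is bounded, since
the singularities of $\phi$ are integrable and $\phi(\xi)=\mathcal O(\xi^{-2})$ at
infinity. It continues harmonically across $(-\tau,\tau)$ from either side, because
$\phi(\xi)\,d\xi$ continues analytically across this interval and across its image
under $\xi\mapsto1/\xi$. Near $w=\tau$,
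\[
S_1Y(w)=\int_\tau^w\phi\,d\xi+\int_{1/\bar w}^{1/\tau}\phi\,d\xi
=(w-\tau)^{1-\theta}A_1(w)+(\bar w-\tau)^\theta A_2(\bar w)
\]
with $A_1,A_2$ analytic at $\tau$. A positive circuit around $\tau$ multiplies both
terms by $e^{-2\pi i\theta}$. As a function of $x$, the continuation of $Y$
therefore satisfies $Y(x+2\pi i)=e^{2\pi i\theta}Y(x)$ near the line $\Im x=-\pi$.
This holds first for large $\Re x$, and then along the whole line by analyticity.
So $Y$ extends to a bounded harmonic function on $G$ with the boundary values of
$\omega_\theta$, and $Y=\omega_\theta$.

On the unit circle, the radial derivative of $Y$ is $2w\phi(w)/S_1$. On the upper
and lower side of $(-\tau,\tau)$ we have $\phi=e^{\mp i\pi\theta}|\phi|$. The flux
is conformally invariant, and contracting the circle onto the slit gives
\[
c(\theta)=\frac1{\pi iS_1}\oint_{|w|=1}\phi(w)\,dw
=\frac{2\sin(\pi\theta)}\pi\,\frac{S_2}{S_1},\qquad
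S_2:=\int_{-\tau}^\tau|\phi(w)|\,dw .
\]
The substitution $v=2\tau(w+\tau)/((1+\tau^2)(1+\tau w))$ sends
$-\tau,\tau,1/\tau$ to $0,\mu,1$. It turns $|\phi|\,dw$ into a constant multiple of
$v^{\theta-1}|v-\mu|^{-\theta}(1-v)^{\theta-1}\,dv$. By Euler's integral
\cite[15.3.1]{AS}, the integrals of this expression over $(0,\mu)$ and $(\mu,1)$
are $\pi\Hyp_\theta(\mu)/\sin(\pi\theta)$ and
$\pi\Hyp_\theta(1-\mu)/\sin(\pi\theta)$. This proves \eqref{eq:rho}.

The quotient in \eqref{eq:rho} is, up to normalization and inversion, the
generalized Gr\"otzsch modulus of \cite{AQVV}. We estimate it directly. Put
$y:=1-\mu$ and write $\Hyp_\theta(y)=\sum_n\alpha_ny^n$, where $\alpha_0=1$ and
$0<\alpha_n\le1$. By \cite[15.3.10]{AS},
\[
\Hyp_\theta(\mu)=\frac{\sin(\pi\theta)}\pi\sum_{n\ge0}\alpha_n(R_n-\ln y)\,y^n,
\]
where $R_n:=2\psi(n+1)-\psi(n+\theta)-\psi(n+1-\theta)$ and $\psi$ now denotes the
digamma function. The $R_n$ are positive and decreasing, and
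$\Hyp_\theta(y)\le1/(1-y)$. Hence
\[
(1-y)R_0-\ln y\le\frac\pi{\sin(\pi\theta)}\,
\frac{\Hyp_\theta(\mu)}{\Hyp_\theta(y)}\le R_0-\ln y .
\]
Kummer's Fourier series for $\ln\Gamma$ gives
$\int_0^1\ln\Gamma(\theta)\sin(2\pi\theta)\,d\theta=(\ln(2\pi)-\psi(1))/(2\pi)$.
An integration by parts then shows that
$\int_0^1\sin^2(\pi\theta)R_0\,d\theta=\ln(2\pi)$. Inserting this into
\eqref{eq:rho}, we obtain
\[
4(1-y)\ln(2\pi)-2\ln y\le\frac{2\pi^2}\rho\le4\ln(2\pi)-2\ln y .
\]
Since $y=4\sqrt\kappa/(\sqrt\kappa+1)^2\le4\kappa^{-1/2}$, the right-hand side
equals $\Lambda$, and the two sides differ by at most $30\kappa^{-1/2}$.
\end{proof}

\end{document}
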